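\documentclass{llncs}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand\sideheading[1]{\medskip\noindent\textbf{#1}\ }
\newcommand\R[1]{\mathsf{r}(#1)}
\newcommand\W[1]{\mathsf{w}(#1)}
\newcommand\St{\mathcal{S}}
\newcommand\Tt{\mathcal{T}}
\newcommand\Var[1]{\mathcal{V}_{#1}}
\newcommand\nfa{\mathcal{A}}
\newcommand\PR{\mathrm{PR}}
\newcommand\Pref{\mathrm{Pref}}
\newcommand\up{\mathord{\uparrow}}
\newcommand\down{\mathord{\downarrow}}

\begin{document}

\title{Parameterised Pushdown Systems with Atomic Operations:\\ A Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study parameterised reachability for a pushdown master and pushdown slaves
that share an arbitrary finite-state store and a variable with at least three
values.  The problem is known to be decidable when the store offers only reads
and writes.  We determine exactly which stores keep it decidable: it is
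PSPACE-complete if the store satisfies a decidable condition, which we call
repeatability, and undecidable otherwise.  When all processes have the same
operations, we extend the classification to infinite-state stores and a
one-bit variable.  Finally, we prove that without the variable there is no
effective classification.
\end{abstract}

\section{Introduction}

In parameterised reachability we ask whether, for some $n$, a system with $n$
copies of a process can reach a given state.  For recursive processes, leaving
$n$ open can make the question easier.  Reachability is undecidable for two
synchronising pushdown systems (PDSs)~\cite{Ra00}, yet Kahlon proved it
decidable for an arbitrary number of anonymous ones~\cite{K08}.
Hague~\cite{H11} treated one master and arbitrarily many slaves communicating
through a shared variable, and gave a doubly-exponential algorithm.  Esparza,
Ganty and Majumdar showed that this problem is PSPACE-complete~\cite{EGM16}.
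Decidability was then extended to very general classes of
processes~\cite{LMW15,MSW17}.

From Hague's theorem onwards, these results share one hypothesis: a single step
may read a variable or write it, but not both.  The usual explanation is that
an operation such as test-and-set would let one slave be elected as a second
master~\cite{FMW17,MSW17}.  This leaves most operations unaccounted for.  May a
process atomically flip a bit, increment a bounded counter, exchange two
variables, or remove a message from a mailbox?

We replace the hypothesis by a necessary and sufficient one.  A store is any
finite automaton over the actions of the master and the slaves.  It is
\emph{repeatable} if, in every legal sequence of actions, all slave actions can
be doubled, provided that we may also insert further copies of slave actions
that have already occurred.  We prove the following.
\begin{enumerate}
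\item Let the processes share a finite store and a variable with at least three
  values.  Parameterised reachability is PSPACE-complete if the store is
  repeatable, and undecidable otherwise.  We can decide which case holds
  (Theorem~\ref{thm:main}).
\item If master and slaves have the same operations, a one-bit variable
  suffices and the store may be infinite.  The problem is decidable iff the
  store is repeatable and reachability is decidable for one PDS using the store
  alone (Theorem~\ref{thm:sym}).
\item The variable cannot be dropped.  Without it, no algorithm distinguishes
  the finite stores whose problem is in P from those whose problem is
  undecidable (Theorem~\ref{thm:novar}).
\end{enumerate}
Hague's theorem is the case of the trivial store.  The new decidable cases
include many operations that read and write in one step: bit flips, modular
increments and compare-and-swap when they return nothing, copying or exchanging
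variables, and consuming a message sent by a slave.  In the other direction, a
counter on $\{0,1,2\}$ with reads and a saturating increment already gives
undecidability, although its increment returns nothing.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:model} introduces
stores.  The main theorem and the algorithm are in Section~\ref{sec:result},
and the undecidability proof is in Section~\ref{sec:undec}.
Section~\ref{sec:hyp} examines the hypotheses of the theorem, and
Section~\ref{sec:concl} lists what remains open.

\sideheading{Related Work}
The closest results are those of Hague~\cite{H11} and Esparza \textit{et
al.}~\cite{EGM16}, and our algorithm follows their plan.  The idea that only
the first write of each value needs a witness is Hague's.  Esparza \textit{et
al.} derive it from their Copycat Lemma, in which a new slave repeats each
action of an old one immediately.  They obtain polynomial space from subword
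monotonicity and derivations of bounded index, as we do.  The Copycat Lemma
fails for repeatable stores: repeating an action may change the store, and the
repair may need other actions, which need slaves of their own.
Lemma~\ref{lem:just} shows that these demands can all be met.  The criterion,
this lemma and the matching undecidability results are the main contributions
of this paper.

La Torre, Muscholl and Walukiewicz prove decidability for general processes,
assuming computable downward closures for the master~\cite{LMW15}.  Muscholl,
Seidl and Walukiewicz need essentially only decidable emptiness, and also allow
process creation~\cite{MSW17}.  Liveness is treated in~\cite{DEGM17,FMW17}.
All of these use read/write variables.  For finite-state processes, Eichler,
Jacobs and Weil-Kennedy give a framework covering several communication
primitives~\cite{EJW24}, and Roupin and Sangnier study shared
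counters~\cite{RS26}.

In distributed computing, Guerraoui and Ruppert show that anonymous processes
can implement an object from registers, obstruction-free, iff the object is
\emph{idempotent}~\cite{GR07}.  Ruppert studies which objects let anonymous
processes acquire names~\cite{Ru06}.  Repeatability is a condition of the same
flavour, but it allows a repeated action to have a visible effect, as a second
bit flip does.

\section{Preliminaries} \label{sec:prelim}

A \emph{subword} of a word is obtained by deleting letters.  For a language
$L$, we write $\up L$ for the words having a subword in $L$, $\down L$ for the
subwords of words of $L$, and $\Pref(L)$ for their prefixes.  By Higman's
lemma~\cite{Hi52}, every infinite sequence of words over a finite alphabet
contains a word that is a subword of a later one.

A PDS over $\Sigma$ is a pushdown automaton whose rules are labelled by letters
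of $\Sigma$ or by $\varepsilon$.  Only two languages associated with a PDS will
matter.  For the master, it is the set $U$ of words labelling runs from the
initial configuration to a given control state.  For the slave, it is the set
$C$ of words labelling arbitrary runs from the initial configuration.  By the
standard polynomial-time translations, $U$ can be any context-free language,
and $C$ can be $\Pref(L)$ for any non-empty context-free $L$ (use the top-down
parser of a reduced grammar).

We use two classical undecidability results.  First, it is undecidable whether
two non-empty context-free languages $L_1, L_2$ intersect.  After encoding, we
may assume
\begin{equation} \label{eq:code}
  L_1, L_2 \subseteq \{00,01\}^\ast 1 \ ,
\end{equation}
so that no word of $L_1$ is a proper prefix of a word of $L_2$.  Second, it is
undecidable whether a rational relation (one computed by a finite transducer)
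is all of $\{0,1\}^\ast \times \{0,1\}^\ast$~\cite{FR68,Be79}.

\section{Pushdown Systems over General Stores} \label{sec:model}

\begin{definition}[Stores]
A \emph{store} $\St$ consists of disjoint finite alphabets $\Sigma_U$ of
\emph{master actions} and $\Sigma_C$ of \emph{slave actions}, and a non-empty
prefix-closed set of \emph{legal} words over $\Sigma = \Sigma_U \cup \Sigma_C$.
It is \emph{finite} if this set is regular, and is then given by a
non-deterministic finite automaton (NFA).
\end{definition}

An action is an operation together with its result.  A non-empty prefix-closed
language $L \subseteq \Omega^\ast$ defines a \emph{symmetric} store, in which
$\Sigma_U$ and $\Sigma_C$ are copies of $\Omega$, and a word is legal if it
lies in $L$ once the copies are identified.  The \emph{variable} $\Var{d}$ is
the symmetric store with actions $\R{g}$ and $\W{g}$ for $0 \leq g < d$.  Here
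$\R{g}$ is allowed when $g$ is the value last written, the initial value being
$0$.  The \emph{product} $\St_1 \parallel \St_2$ has the disjoint union of the
actions, and a word is legal if both its projections are.

\begin{definition}[Runs]
Let $C \subseteq \Sigma_C^\ast$ be non-empty and prefix-closed.  A \emph{run}
is a legal word whose slave actions are distributed among finitely many slaves,
such that the actions of each slave spell a word of $C$.  The \emph{master
trace} of a word is its projection to $\Sigma_U$.  We write $M_\St(C)$ for the
set of master traces of runs.
\end{definition}

Let $z^{[N]}$ be the word $z$ with every slave action replaced by $N$
consecutive copies.  Write $z \sqsubseteq z'$ if $z'$ arises from $z$ by
inserting slave actions, each somewhere to the right of an occurrence in $z$ of
the same action.  This relation is transitive and preserves master traces.
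Subword orders that respect first writes play a similar role
in~\cite{EGM16,MSW17}.

\begin{definition}[Repeatable Stores]
A store is \emph{repeatable} if for every legal $z$ there is a legal $z'$ with
$z^{[2]} \sqsubseteq z'$.
\end{definition}

Note that $y \sqsubseteq y'$ implies $y^{[2]} \sqsubseteq y'^{[2]}$.  Hence, by
iterating the definition, we may replace $2$ by any power of $2$, and therefore
by any $N \geq 1$.  Variables are repeatable, with $z' = z^{[2]}$.

\begin{lemma} \label{lem:prod}
The product of two repeatable stores is repeatable.
\end{lemma}
\begin{proof}
Let $z$ be legal with projections $z_1, z_2$, and take legal $z_i'$ with
$z_i^{[2]} \sqsubseteq z_i'$.  The word $z_i'$ is formed by inserting a
possibly empty block after each letter of $z_i^{[2]}$.  Insert the same blocks
after the corresponding letters of $z^{[2]}$.  The resulting $z'$ has
projections $z_1', z_2'$ and satisfies $z^{[2]} \sqsubseteq z'$. \qed
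\end{proof}

\begin{lemma} \label{lem:sym}
The symmetric store given by $L \subseteq \Omega^\ast$ is repeatable iff
\begin{itemize}
\item[$(\ast)$] whenever $uav \in L$ with $a \in \Omega$, we have $uaav' \in L$
  for some $v'$ obtained from $v$ by inserting zero or more copies of $a$.
\end{itemize}
\end{lemma}
\begin{proof}
For $(\ast)$, apply repeatability to $uav$, with the displayed $a$ as the only
slave action.  Conversely, apply $(\ast)$ once at each slave action of a legal
word, and regard all new letters as slave actions. \qed
\end{proof}

\sideheading{Example (Instruction Sets)}
Take a symmetric store with a finite set $G$ of values, all reachable, whose
actions are relations $a \subseteq G \times G$ and include the reads $\R{g} =
\{(g,g)\}$.  It is repeatable iff every action satisfies
\[
  a \subseteq a^2 \cup a^3 \cup \cdots \ .
\]
Indeed, this inclusion clearly gives $(\ast)$.  Conversely, let $(g,g') \in a$
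and let $u$ lead to $g$.  Applying $(\ast)$ to $u\,\R{g}\,a\,\R{g'}$ gives
$(g,g') \in a^n$ for some $n \geq 2$.

Thus an atomic update $x := f(x)$ that returns nothing is allowed iff $f$
permutes its image.  This covers exclusive-or, modular addition, maximum and
compare-and-swap.  An idempotent update may even return the new value.  Taking
$G$ to be a set of tuples, we also obtain atomic snapshots, simultaneous
writes, and copying or exchanging variables.  The last two have infinite
consensus number~\cite{He91}, so decidability is not governed by consensus
power.  The inclusion fails for a successful test-and-set $\{(0,1)\}$, and for
the saturating increment $\{(0,1),(1,2),(2,2)\}$.

\sideheading{Example (Mailboxes)}
A mailbox is initially empty.  The action $\mathsf{put}(g)$ overwrites its
contents with $g$, and $\mathsf{take}(g)$ atomically finds $g$ and empties it.
Let every process be allowed to take.  If only slaves may put, the store is
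repeatable: between two copies of $\mathsf{take}(g)$ we insert
$\mathsf{put}(g)$, which must have occurred earlier.  If the master may also
put, it is not: consider a put by the master followed by a take by a slave.

\section{The Parameterised Reachability Problem} \label{sec:result}

\begin{definition}[Parameterised Reachability]
The problem $\PR(\St)$ is the following.  Given a master PDS with a target
control state and a slave PDS, with languages $U \subseteq \Sigma_U^\ast$ and
$C \subseteq \Sigma_C^\ast$, decide whether $U \cap M_\St(C) \neq \emptyset$.
\end{definition}

That is, we ask whether the master reaches its target in the company of some
number of slaves.  The problem studied in~\cite{H11} is $\PR(\Var{d})$, with
the $d$ values listed in the input.

\begin{theorem} \label{thm:main}
Let $\St$ be a finite store and $d \geq 3$.
\begin{enumerate}
\item If $\St$ is repeatable, then $\PR(\St \parallel \Var{d})$ is
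  PSPACE-complete.  The upper bound also holds when $\St$ and $\Var{d}$ are
  part of the input.
\item If $\St$ is not repeatable, then $\PR(\St \parallel \Var{d})$ is
  undecidable.
\end{enumerate}
Moreover, deciding whether a given finite store is repeatable is
PSPACE-complete.
\end{theorem}

This section proves the upper bounds.  By Lemma~\ref{lem:prod}, the variable
can be absorbed into the store for this purpose.  We first remove the need to
keep track of individual slaves.  What remains is a regular condition on legal
words, which we then check in polynomial space.  Part~2 is proved in
Section~\ref{sec:undec}, and the hardness claims in Appendix~\ref{app:lower}.

\subsection{Justified Words}

\begin{definition}[Justified Words]
A word $z$ is \emph{justified} if, for every slave action $c$ occurring in $z$,
the part of $z$ before the first $c$ has a subword $x$ with $xc \in C$.
\end{definition}

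Nothing is asked of the later occurrences of $c$, and the subwords for
different actions may overlap.

\begin{lemma} \label{lem:just}
If $\St$ is finite and repeatable, then $M_\St(C)$ is the set of master traces
of legal justified words.
\end{lemma}
\begin{proof}
Every run is justified: let $x$ be the earlier actions of the slave that
performs the first $c$.

Conversely, let $z = a_1 \ldots a_k$ be legal and justified.  Let $c_1, \ldots,
c_m$ be its slave actions, with first occurrences at positions $f_1 < \cdots <
f_m$.  For each $j$, fix a set $P_j$ of positions before $f_j$ spelling a word
$x_j$ with $x_j c_j \in C$.

\emph{Finding loops.}
Let $N$ exceed the number of states of the NFA for $\St$.  Take a legal $z'$
with $z^{[N]} \sqsubseteq z'$, and an accepting run of the NFA on $z'$.  Let
$p$ be the position of a slave action in $z$.  Among the $N$ copies of this
position in $z'$, there are two after which the NFA is in the same state.  Let
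$\ell_p$ be the factor of $z'$ that starts just after the earlier of these and
ends with the later.  The factors $\ell_p$ are disjoint and appear in the order
of the positions $p$.  They have the following properties.
\begin{enumerate}
\item[(a)] The factor $\ell_p$ ends with $a_p$, and each of its letters is a
  slave action occurring in $a_1 \ldots a_p$.
\item[(b)] If $p < f_j$, then $\ell_p$ uses only $c_1, \ldots, c_{j-1}$ and
  lies to the left of every occurrence of $c_j$.
\end{enumerate}
Both follow from the definition of $\sqsubseteq$.  In particular, the first
$c_j$ in $z'$ is the first copy of position $f_j$.  Since $\ell_p$ labels a
loop, we may insert further copies of $\ell_p$ directly after it.  This
preserves legality, the master trace, and properties (a) and (b).

\emph{Creating slaves.}
We work through $j = m, m-1, \ldots, 1$, enlarging $z'$ and assigning its
letters to slaves.  At the start of stage $j$, all occurrences of $c_{j+1},
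\ldots, c_m$ will have been assigned.

Let $t$ be the number of unassigned occurrences of $c_j$.  For each $p \in P_j$
insert $t$ new copies of $\ell_p$.  Create $t$ slaves.  The $h$th receives the
last letter of the $h$th new copy of $\ell_p$, for every $p \in P_j$, and the
$h$th unassigned occurrence of $c_j$.  By (a) and (b), its letters spell
$x_j c_j \in C$.  By (b), all inserted letters are among $c_1, \ldots,
c_{j-1}$.  Hence all occurrences of $c_j, \ldots, c_m$ are now assigned.

After stage $1$ we have a run with the same master trace as $z$. \qed
\end{proof}

\subsection{Regular Sets of Master Traces}

The next step does not need the slaves to be PDSs.  Call a language
\emph{testable} if it comes with a procedure deciding whether it meets a given
regular language.

\begin{lemma} \label{lem:reg}
The justified words form a regular language.  If $C$ is testable, an NFA for it
can be computed.
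\end{lemma}
\begin{proof}
For $c \in \Sigma_C$, let $X_c = \{x \mid xc \in C\}$ and $\Sigma_c = \Sigma
\setminus \{c\}$.  The justified words are
\[
  \bigcap_{c \in \Sigma_C} \Big( \Sigma_c^\ast \ \cup\
  (\Sigma_c^\ast \cap \up X_c)\, c\, \Sigma^\ast \Big) \ .
\]
We find a finite $F$ with $\up F = \up X_c$ in the classical way~\cite{vL78}.
Start with $F = \emptyset$.  While $C$ meets $(\Sigma^\ast \setminus \up F)\,c$,
find a word $xc$ in the intersection by enumeration, and add $x$ to $F$.  This
stops by Higman's lemma.  Without testability, the same argument shows that $F$
exists. \qed
\end{proof}

\begin{corollary}
For a finite repeatable store, $M_\St(C)$ is regular for every $C$.  If $U$ and
$C$ are testable, we can decide whether $U \cap M_\St(C) \neq \emptyset$.
\end{corollary}

So the processes may equally be higher-order PDSs, Petri nets or lossy channel
systems.  For read/write variables, decidability in this generality is due to
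Muscholl \textit{et al.}~\cite{MSW17}.

\subsection{Complexity and Multiple Stores}

\begin{lemma} \label{lem:pspace}
Given a finite repeatable store $\St$ and an instance of $\PR(\St)$, the answer
can be computed in polynomial space.
\end{lemma}
\begin{proof}
By Savitch's theorem, a non-deterministic algorithm suffices.  By
Lemma~\ref{lem:just}, we seek a legal justified word with master trace in $U$.
Guess the list $c_1, \ldots, c_m$ of its slave actions in order of first
occurrence, and take new letters $\hat c_1, \ldots, \hat c_m$.  Let $H$ be the
set of legal words with this list and with master trace in $U$, each modified
by placing $\hat c_j$ directly before the first $c_j$, for all $j$.  A PDS for
$H$ runs the master and the store, and counts the first occurrences seen so
far.  It has polynomial size.  If $m = 0$, we test $H$ for emptiness.
Otherwise let $K_j = \{x \hat c_j \mid x c_j \in C\}$.  We must decide whether
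$H$ meets $K = \bigcap_j \up K_j$.

Let $n$ bound the number of non-terminals in polynomial-size grammars for the
$K_j$ in Chomsky normal form.  Cutting out the part of a derivation tree
between two equal non-terminals on a branch leaves a derivation of a subword.
So every word of $K_j$ has a subword in $K_j$ whose tree has at most $n$
non-terminals on each branch.  Such a word has length at most $2^n$, and its
leftmost derivation never holds more than $n$ non-terminals.  Hence $\up K_j$
is accepted by an NFA whose states are sequences of at most $n$ non-terminals.
It simulates leftmost derivations and may skip input letters.  The product
$\nfa$ of these automata accepts $K$.  Its states have polynomial length, and
its transitions, including $\varepsilon$-moves, can be checked in polynomial
space.

A word of $K$ has a subword in $K$ of length at most $m2^n$, obtained by
keeping one short witness for each $j$.  As $K$ is upward closed, $H$ meets $K$
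iff $\down H$ meets $K$, and in that case they share a non-empty word of length
at most $m2^n$.  Compute a grammar in Chomsky normal form for $\down H \setminus
\{\varepsilon\}$.  This takes polynomial time, as it suffices to make each
terminal optional and normalise.

We check that a non-terminal $X$ derives a word leading $\nfa$ from $p$ to $q$
by guessing a rule.  For $X \to a$, we check that $a$ leads from $p$ to $q$.
For $X \to YZ$, we guess a state $r$.  We check one of $(Y,p,r)$ and $(Z,r,q)$
by a recursive call, and then the other by reusing the current stack frame.  If
the recursive call always handles the shorter factor, the depth is at most
$1 + \log_2(m2^n)$.  We impose this bound, and so use polynomial space. \qed
\end{proof}

\begin{lemma}
Repeatability of finite stores is decidable in polynomial space.
\end{lemma}
\begin{proof}
After trimming the NFA, we may take all its states to be accepting.  Guess a
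legal word $z$ letter by letter, following one run of the NFA.  Maintain the
set $D$ of slave actions in $z$, and the set $P$ of states reachable on words
$z'$ with $z^{[2]} \sqsubseteq z'$.  For each new letter $a$ of $z^{[2]}$,
update $D$, replace $P$ by its $a$-successors, and close $P$ under transitions
labelled in $D$.  The store is not repeatable iff $P$ can become empty. \qed
\end{proof}

For several variables, Hague gives a doubly-exponential algorithm and a PSPACE
lower bound~\cite{H11}.  The proof of Lemma~\ref{lem:pspace} also yields the
exact complexity of this case.

\begin{corollary} \label{cor:multi}
Let finite repeatable stores $\St_1, \ldots, \St_k$ be part of the input.  Then
$\PR(\St_1 \parallel \cdots \parallel \St_k)$ is PSPACE-complete for each fixed
$k \geq 1$, and EXPTIME-complete when $k$ is unbounded.
\end{corollary}
\begin{proof}
The product is repeatable by Lemma~\ref{lem:prod}.  For fixed $k$ it has
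polynomial size, and Lemma~\ref{lem:pspace} applies.  In general, try all of
the exponentially many lists $c_1, \ldots, c_m$.  For each, the PDS for $H$ and
the NFA $\nfa$ have exponential size, and we test their product for emptiness
in time polynomial in its size.  The lower bounds hold for variables, and are
in Appendix~\ref{app:lower}. \qed
\end{proof}

\section{Non-Repeatable Stores} \label{sec:undec}

We now prove part~2 of Theorem~\ref{thm:main}.  A word that cannot be doubled
will be used to elect a slave.  The election uses up the value $2$, so the
master and the elected slave must then compare words using a single bit.
Define morphisms $e$ and $\bar e$ on $\{0,1\}^\ast$ by
\[
  e(0) = \bar e(1) = \W{1}\,\R{0} \ , \qquad
  e(1) = \bar e(0) = \R{1}\,\W{0} \ .
\]

\begin{lemma} \label{lem:bit}
Let $x, y \in \{0,1\}^\ast$, and let the variable hold $0$.  The words $e(x)$
and $\bar e(x)$ have a legal interleaving.  Conversely, if $e(x)$ has a legal
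interleaving with a prefix of $\bar e(y)$, then $x$ is a prefix of $y$.
\end{lemma}
\begin{proof}
The $i$th actions of $e(x)$ and $\bar e(x)$ are a write and a read of $i \bmod
2$.  Scheduling these pairs in turn, each with its write first, proves the
first claim.

For the second, let $n = |x|$ and let the prefix have length $l$.  Suppose that
the value changes $T$ times.  Let \emph{period} $i$ begin with the $i$th change
and last until just before the next, so that it has value $i \bmod 2$.  The
$i$th action of either word mentions the value $i \bmod 2$.  So the successive
actions of one word lie in strictly increasing periods, starting no earlier
than period $1$.  Counting the writes in the two words, we obtain
\[
  \max(2n, l) \ \leq\ T \ \leq\ \text{number of writes} \ \leq\
  \left\lceil \frac{2n + l}{2} \right\rceil \ \leq\ \max(2n, l) \ .
\]
All of these are therefore equal.  Hence each period $i \geq 1$ contains
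exactly one write, $|2n - l| \leq 1$, and $T \leq \min(2n,l) + 1$.

If the $i$th action of one word lay beyond period $i$, then by parity it would
lie in period $i+2$ or later.  Then $T$ would exceed the length of that word by
at least $2$, which is impossible.  So the $i$th actions lie in period $i$.
For $j \leq n$ we have $2j - 1 \leq l$, and exactly one of the two $(2j-1)$th
actions is a write.  This says that the $j$th letters of $x$ and $y$ agree.
\qed
\end{proof}

\begin{lemma}
If $\St$ is not repeatable and $d \geq 3$, then $\PR(\St \parallel \Var{d})$ is
undecidable.
\end{lemma}
\begin{proof}
Fix a legal word $z = a_1 \ldots a_k$ of $\St$ such that no legal $z'$
satisfies $z^{[2]} \sqsubseteq z'$.  Let $b_i = i \bmod 2$, and define
\[
  \begin{array}{lll}
    \mu_i = \W{b_i}\, a_i \ , \quad & \sigma_i = \R{b_i} &
      \text{if $a_i$ is a master action,} \\[2pt]
    \mu_i = \W{b_i} \ , & \sigma_i = \R{b_i}\, a_i\, \R{b_i} \quad &
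      \text{if $a_i$ is a slave action.}
  \end{array}
\]
Given $L_1, L_2$ as in (\ref{eq:code}), let
\[
  U = \mu_1 \ldots \mu_k\, \W{2}\, \W{0}\, e(L_1) \ , \qquad
  C = \Pref\big(\sigma_1 \ldots \sigma_k\, \R{2}\, \R{0}\, \bar e(L_2)\big) \ .
\]
If $x \in L_1 \cap L_2$, then one slave suffices.  We schedule $\mu_1 \sigma_1
\ldots \mu_k \sigma_k\, \W{2}\, \R{2}\, \W{0}\, \R{0}$, which performs $z$ on
$\St$, and finish by Lemma~\ref{lem:bit}.

Conversely, take a run with master trace in $U$.  For $1 \leq i \leq k+1$, let
\emph{window} $i$ extend from the $i$th write of the master to its next write.
Window $0$ precedes these, and the \emph{final phase} follows them.  No slave
writes before the final phase, since the first to do so would have read $2$ and
then $0$ from the sequence $0, b_1, \ldots, b_k, 2$.  So the variable holds
$b_i$ throughout window $i \leq k$.  It holds $2$ in window $k+1$, and at no
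other time.

Adjacent windows have different values.  By induction on $i$, no slave begins
$\sigma_i$ before window $i$.  Call a slave \emph{elected} if it performs
$\R{2}$.  By downward induction on $i$, an elected slave completes $\sigma_i$
no later than window $i$.  Thus it performs all of $\sigma_i$ in window $i$.

Suppose that two slaves are elected, and let $z'$ be the projection of the run
to the actions of $\St$.  Mark the master actions of $z'$ and, for each $i$
such that $a_i$ is a slave action, the first two occurrences of $a_i$ in window
$i$.  The marked letters spell $z^{[2]}$.  An unmarked letter is a slave action
$c$ occurring in $z$, say first at position $i$.  No $c$ is performed before
window $i$, so the first $c$ in $z'$ is marked.  Hence $z^{[2]} \sqsubseteq
z'$.  As $z'$ is legal, this contradicts the choice of $z$.

So at most one slave is elected, and no other slave ever writes.  Consider the
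actions on the variable after the master's $\W{2}\,\W{0}$.  Delete the reads of
the unelected slaves, and the $\R{0}$ that directly follows $\R{2}$ in the
elected one.  What remains is a legal interleaving of $e(x)$, for some $x \in
L_1$, with a possibly empty prefix of $\bar e(y)$, for some $y \in L_2$.  By
Lemma~\ref{lem:bit} and (\ref{eq:code}), $x = y$. \qed
\end{proof}

\section{Weakening the Hypotheses} \label{sec:hyp}

Theorem~\ref{thm:main} assumes a finite store and a variable with three values.
For symmetric stores we can drop the first assumption and reduce the variable
to one bit.  We then show that this bit cannot be removed.

\subsection{Infinite Stores}

\begin{theorem} \label{thm:sym}
Let $\St$ be the symmetric store given by any non-empty prefix-closed $L
\subseteq \Omega^\ast$, and let $d \geq 2$.  Then $\PR(\St \parallel \Var{d})$
is decidable iff
\begin{enumerate}
\item[(i)] $\St$ is repeatable, and
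\item[(ii)] it is decidable whether a given context-free language meets $L$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (ii) is necessary, as we may take $C = \{\varepsilon\}$.  Suppose
that (i) fails, and let $uav \in L$ violate $(\ast)$.  Given $L_1, L_2$ as in
(\ref{eq:code}), let
\[
  U = u\, \W{1}\, \W{0}\, e(L_1)\, v \ , \qquad
  C = \Pref\big(\R{1}\, \R{0}\, a\, \bar e(L_2)\big) \ .
\]
A word of $L_1 \cap L_2$ gives a run with one slave and master trace in $U$.
Conversely, take any run with master trace in $U$, and let $x \in L_1$ be the
word chosen by the master.  No slave completes $\R{1}\,\R{0}$ before the
master's first $\W{0}$, since the first to do so has seen only writes of the
master.  Thus every $a$ of a slave comes after $u$.  If two slaves performed
$a$ before the master completed $e(x)$, the projection of the run to $\St$
would be a word $uaav'$ as in $(\ast)$.  So at most one slave writes until
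then, and Lemma~\ref{lem:bit} gives $x \in L_2$.  Hence the problem is
undecidable.

Now assume (i) and (ii).  The store $\St \parallel \Var{d}$ is symmetric, and
it satisfies $(\ast)$ by Lemmas~\ref{lem:prod} and~\ref{lem:sym}.  We claim
that Lemma~\ref{lem:just} holds for it.  We follow the second half of that
proof, starting from $z$ itself.  In stage $j$, instead of copying $\ell_p$, we
apply $(\ast)$ $t$ times at the letter originally in position $p \in P_j$.
This puts at least $t$ new copies of $a_p$ directly after that letter, and we
give one to each new slave.  Further copies of $a_p$ may appear to the right.
But $a_p \in \{c_1, \ldots, c_{j-1}\}$, so later stages assign them.  No first
occurrence is affected, and the claim follows.

Consider the justified words whose master trace is in $U$ and whose projection
to $\Var{d}$ is legal.  By Lemma~\ref{lem:reg}, they form a context-free
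language that we can compute.  Project it to the actions of $\St$, and identify
the two copies of $\Omega$.  By the claim, the instance is positive iff the
result meets $L$, which is decidable by (ii). \qed
\end{proof}

Symmetry is needed for both improvements.  Appendix~\ref{app:two} gives a
finite store that is not repeatable, but whose product with $\Var{2}$ has a
decidable problem.  For infinite stores, take slave actions $a, b$, a master
action $t$, and the legal words
\[
  \Pref\{ a^n b^m t \mid m \geq \max(1, n-1) \} \ .
\]
This store is repeatable, since extra copies of $b$ may be inserted before $t$.
By Parikh's theorem, we can decide whether a context-free language contains a
legal word.  Now let $U = t\, \W{1}\, \W{0}\, e(L_1)$ and $C = \Pref(aab\,
\R{1}\, \R{0}\, \bar e(L_2))$.  When $t$ occurs we have $2m \leq n \leq m+1$,
so exactly one slave ever performs $b$.  By Lemma~\ref{lem:bit}, the product of
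this store with $\Var{2}$ has an undecidable problem.

\subsection{Stores without a Variable}

One would like to classify the problems $\PR(\St)$ for all finite stores.  No
decidable criterion does so, even for symmetric ones.

\begin{theorem} \label{thm:novar}
From a rational relation $R$ on $\{0,1\}^\ast$ we can compute a finite
symmetric store $\St_R$ such that $\PR(\St_R)$ is in P if $R$ contains all
pairs, and is undecidable otherwise.  Hence it is undecidable whether a given
finite symmetric store has a decidable parameterised reachability problem.
\end{theorem}
\begin{proof}
Let $R'$ consist of all pairs of words over $\{0,1,\#\}$, except the pairs
$(x \# x', y \# y')$ with $x, x', y, y'$ binary, $(x,y) \notin R$ and $x' \neq
y'$.  It is the union of three rational relations: the pairs in which some
component does not have exactly one $\#$, those with $(x,y) \in R$, and those
with $x' = y'$.  Let $A_0 = \{0,1,\#\}$, and let $B_0$ be a barred copy of
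$A_0$.  From a transducer for $R'$ we obtain a regular language $K_0$ over
$A_0 \cup B_0$ that contains an interleaving of $v$ and $\overline{v'}$ iff
$(v,v') \in R'$.

Let $A = A_0 \cup \{\alpha\}$ and $B = B_0 \cup \{\beta\}$.  A word over $A
\cup B$ is \emph{orderly} if its projections to $A$ and $B$ lie in $\alpha
A_0^\ast$ and $\beta B_0^\ast$.  Let $K$ consist of $\alpha\beta K_0$ together
with all words that are not orderly.  The store $\St_R$ has $\Omega = A \cup B
\cup \{s, f, t\}$.  A word is legal if it has at most one $s$, and either
\begin{itemize}
\item it has no $t$, or
\item it has exactly one $t$, which is its last letter, it contains $f$, and
  its projection to $A \cup B$ is in $K$.
\end{itemize}
This set is regular and prefix-closed.

Suppose that $(x,y) \notin R$.  Given $L_1$ and $L_2$, let
\[
  U = \alpha\, x \# L_1\, t \ , \qquad
  C = \Pref\big(s\, \beta\, \overline{y \# L_2}\, f\big) \ .
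\]
In a run with master trace in $U$, only one slave can start, because of $s$.
It must finish, because of $f$.  The projection to $A \cup B$ is then orderly.
So such a run exists iff $(x \# x', y \# y') \in R'$ for some $x' \in L_1$ and
$y' \in L_2$, that is, iff $L_1$ meets $L_2$.  Hence $\PR(\St_R)$ is
undecidable.

Suppose now that $R$, and therefore $R'$, contains all pairs.  A master trace
without $t$ belongs to a run iff it has at most one $s$.  Any other master
trace of a run has the form $u_0 t$, where neither $u_0$ nor the words $u_1,
\ldots, u_n$ of the slaves contain $t$.  Call $u_i$ \emph{active} if it has a
letter of $A \cup B$.

We claim that, if at least two of $u_0, \ldots, u_n$ are active, then some
interleaving has its projection in $K$.  First suppose that two of them have
letters of $A$.  If the first such letter is $\alpha$ in both, no interleaving
is orderly.  Otherwise, schedule first a word in which it is not $\alpha$, and
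again the result is not orderly.  The same applies to $B$.  In the remaining
case exactly two words are active, one holding all letters of $A$ and the other
all letters of $B$.  Either their interleavings are not orderly or, since $R'$
contains all pairs, one of them projects into $\alpha\beta K_0$.  This proves
the claim.

Note also that $\varepsilon \in K$.  Hence $u_0 t, u_1, \ldots, u_n$ have a
legal interleaving iff the following three conditions hold: together they have
at most one $s$; one of them contains $f$; and, if exactly one is active, its
projection is in $K$.  These conditions remain true if we keep only a suitable
three of the slaves, so we may take $n = 3$, padding with idle slaves.  They
then define a fixed finite union of products of regular languages.  So
$\PR(\St_R)$ reduces to a fixed number of tests of whether $U$ or $C$ meets a
fixed regular language, and lies in P. \qed
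\end{proof}

\section{Conclusions and Future Work} \label{sec:concl}

We have classified parameterised reachability for a pushdown master and
pushdown slaves over all finite stores accompanied by a three-valued variable,
and over all symmetric stores accompanied by a bit.  In the finite case,
decidability depends only on whether the actions of the slaves can be repeated,
and the permitted atomic operations cost no more than reads and writes.

Some cases remain open.  We have no criterion for asymmetric stores that are
infinite, or that come with only one bit.  Our examples show that it would have
to differ from repeatability.  Our reductions also use the stack of the master.
With a finite-state master one expects to need two elected slaves, and so a
larger decidable class.

Finally, liveness is PSPACE-complete for a read/write variable~\cite{FMW17}.
Lemma~\ref{lem:just} spends new slaves on every repetition, so it says nothing
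about infinite runs with finitely many slaves.  It would be interesting to know
which stores have a decidable liveness problem.

\appendix

\section{Complexity Lower Bounds} \label{app:lower}

When the number of values is part of the input, PSPACE-hardness is due to
Esparza \textit{et al.}~\cite{EGM16}.  For a fixed variable we use a theorem of
Lohrey~\cite[Theorem~1.1]{Lo26}: given straight-line programs (acyclic grammars
with one rule per non-terminal) for words $x, y \in \{0,1\}^\ast$, it is
PSPACE-complete to decide whether $y$ is a subword of $x$.

\begin{lemma}
$\PR(\St \parallel \Var{d})$ is PSPACE-hard for every store $\St$ and every
$d \geq 3$.
\end{lemma}
\begin{proof}
Let $x = x_1 \ldots x_n$ and $y = y_1 \ldots y_m$.  In polynomial time we build
PDSs for
\begin{align*}
  U &= \{ \W{2}\ \W{x_1} \W{2} \ldots \W{x_n} \W{2}\ \R{0} \} \ , \\
  C &= \Pref\{ \R{2}\ \R{y_1} \R{2} \ldots \R{y_m} \R{2}\ \W{0} \} \ .
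\end{align*}
If $y$ is a subword of $x$, one slave can perform all its reads, and then write
$0$ after the last write of the master.  Conversely, the final read of the
master needs a write by a slave.  The first slave to write has read $2 y_1 2
\ldots y_m 2$ from the successive values $0\,2 x_1 2 \ldots x_n 2$.  So $y$ is
a subword of $x$. \qed
\end{proof}

\begin{lemma}
Repeatability of finite stores is PSPACE-hard.
\end{lemma}
\begin{proof}
We reduce from universality of an NFA with language $K \subseteq \Gamma^\ast$.
Take master actions $\Gamma \cup \{t\}$, a single slave action $a$, and legal
words $\Pref(a \Gamma^\ast t \,\cup\, aaa^\ast K t)$.  If $K = \Gamma^\ast$,
then $z^{[2]}$ is legal whenever $z$ is.  If $x \notin K$, then $axt$ is legal,
but no word $z'$ with $aaxt \sqsubseteq z'$ is. \qed
\end{proof}

The EXPTIME lower bound of Corollary~\ref{cor:multi} is routine and needs no
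slaves.  By Cook's theorem~\cite{Co71}, every language in EXPTIME is accepted
by a pushdown automaton with an auxiliary binary work tape of polynomial
length.  The master simulates this machine on a given input, keeping the head
positions in its control state and each tape cell in its own copy of $\Var{2}$.

\section{Two Values Do Not Suffice} \label{app:two}

Let $\Tt$ have slave actions $a, b$ and a master action $t$, which may occur
only once.  The store \emph{dies} if $t$ is performed after at least two $a$'s
and no $b$.  The only other restriction is that $b$ is illegal once the store
is dead.

\begin{proposition}
The store $\Tt$ is not repeatable, but $\PR(\Tt \parallel \Var{2})$ is
decidable.
\end{proposition}
\begin{proof}
The word $atb$ is legal, but no $z'$ with $aatbb \sqsubseteq z'$ is.  For
decidability, we compute an NFA for the set $M$ of master traces of runs.

Before $t$, the state of $\Tt$ records the number of $a$'s up to two, and
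whether $b$ has occurred.  After $t$, it records whether the store is dead.  So
it changes at most four times.  The \emph{skeleton} of a legal word is the
sequence $\sigma = s_1 \ldots s_h$ of those actions that change this state or
the bit.  The legal words with skeleton $\sigma$ form a language $Z_0^\ast s_1
Z_1^\ast \ldots s_h Z_h^\ast$, where $Z_i$ holds the actions that are legal and
change nothing at that point.  Fix the process that performs each $s_i$.  Slaves
that perform none can be dropped, so there are finitely many choices.  The
processes are then constrained independently: each must follow this expression,
with the $s_i$ of the others erased.  Hence the set $M_\sigma$ of master traces
of runs with skeleton $\sigma$ is effectively regular.

Compute $N \geq 1$ such that, whenever $C$ has a word ending in a given action,
it has one of length at most $N$, and likewise for the $b$-free words of $C$.
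Call a skeleton \emph{short} if it changes the bit fewer than $2N$ times, and
\emph{full} if it ends with the $2N$th change.  There are finitely many of
each.  For full $\sigma$, let $G_\sigma$ be the set of values $g$ such that
some word of $C$ ends in $\W{g}$.  Here only $b$-free words count if the store
is dead by the $N$th change.  Let $F_\sigma$ be the regular set of master
traces that can legally follow $\sigma$ when the values in $G_\sigma$ may be
written at any time.  We claim that
\[
  M \ = \bigcup_{\sigma \text{ short}} M_\sigma \ \cup
        \bigcup_{\sigma \text{ full}} M_\sigma F_\sigma \ .
\]
For $\subseteq$, cut a run after the $2N$th change, if there is one.  A run in
which the store dies has no $b$, so every value written by a slave is in
$G_\sigma$.

For $\supseteq$, take a run with full skeleton $\sigma$.  It suffices to add,
for each $g \in G_\sigma$, any number of slaves that stop just before $\W{g}$.
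In a stretch with $N$ changes of the bit, a new slave can perform a word of
length at most $N$ without altering the bit: it performs each $\R{g'}$ or
$\W{g'}$ while the bit holds $g'$.  It remains to respect $\Tt$.

If $t$ precedes the $N$th change, use the stretch after that change.  There $a$
is legal and changes nothing.  So is $b$, unless the store is dead, and in that
case we use $b$-free words.  Otherwise, use the stretch containing the first
$N$ changes, before any $t$, where $a$ and $b$ are legal.  If $C$ has a word
ending in $b$, let one more slave perform such a word there, so that the store
never dies.  If it has none, $b$ never occurs.  In both cases the run stays
legal. \qed
\end{proof}

\end{document}
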